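\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\vp}{\varphi}
\newcommand{\VE}{\varepsilon}
\newcommand{\hh}{\mathfrak h}

\begin{document}
\title{Virtual Recurrence of Integer Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial $P\in\Z[x_1,\dots,x_d]$ is \emph{uniformly virtually recurrent} if for every $\delta>0$ there is a $k\in\N$ such that
\[P(k\Z^d)\subseteq P(E-E)\]
for all $E\subseteq\Z^d$ of upper Banach density at least $\delta$. We prove that a nonsingular form of degree $D\geq2$ in more than $(D-1)2^D$ variables has this property if and only if it has a nontrivial rational zero. The required values are then attained at optimal return times of $E$, and at common differences of $D$-term progressions in $E$.

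We also prove that no algorithm can decide whether an arbitrary integer polynomial is uniformly virtually recurrent.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The difference set of a dense subset of $\Z^d$ need not contain a lattice, but its image under a nonlinear polynomial often behaves as though it did. Write
\[d^*(E)=\lim_{M\to\infty}\sup_{x\in\Z^d}\frac{|E\cap(x+[1,M]^d)|}{M^d}\]
for the upper Banach density of $E\subseteq\Z^d$. The basic example concerns distances.

\begin{thmA}[Magyar \cite{M08}, see also Lyall and Magyar \cite{LM20}]
Let $d\geq5$, $\delta>0$ and $P(x)=x_1^2+\cdots+x_d^2$. There exists $k\in\N$ such that if $d^*(E)\geq\delta$, then $P(E-E)$ contains all multiples of $k$ that are sufficiently large in terms of $E$.
\end{thmA}

Following Bulinski and Fish \cite{BuF}, we call $P\in\Z[x_1,\dots,x_d]$ \emph{virtually recurrent} if for every $E\subseteq\Z^d$ with $d^*(E)>0$ there is a $k\in\N$ such that
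\[P(k\Z^d)\subseteq P(E-E).\]
We call $P$ \emph{uniformly virtually recurrent} if, for each $\delta>0$, a single $k$ serves for all $E$ with $d^*(E)\geq\delta$.

Bj\"orklund and Fish \cite{BjF}, and Bj\"orklund and Bulinski \cite{BB}, established virtual recurrence for certain polynomials with large symmetry groups. The uniform property was obtained in \cite{BuF} for a class that includes $xy-z^2$, and by Goswami and Liu \cite{GL} for $xy$. The most general criterion for forms known to us is the following.

\begin{thmB}[Skinner \cite{S}]
Let $F$ be an integer form in $d$ variables. Suppose that there are linearly independent $u,v\in\Z^d$ and integers $a,b,h\geq1$ and $c\ne0$ such that
\[F(xu+yv)=cx^ay^b\qquad\text{and}\qquad F(h\Z^d)\subseteq F(\Z u+\Z v).\]
Then $F$ is uniformly virtually recurrent.
\end{thmB}

Skinner \cite[Section 4]{S} poses the problem of classifying the uniformly virtually recurrent polynomials, noting that it is open already for forms. For quadratic forms he asks whether the presence of a rational hyperbolic plane is necessary.

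\subsection{Statement of Main Results}
We solve the classification problem for nonsingular forms in the range of Birch's theorem \cite{Birch}, and show that for general polynomials it has no algorithmic solution. A form $F$ is \emph{nonsingular} if $\nabla F$ does not vanish on $\C^d\setminus\{0\}$. Such a form is either definite or \emph{indefinite}, meaning that it takes both signs on $\R^d$.

\begin{thm}\label{forms}
Let $F$ be a nonsingular integer form of degree $D\geq2$ in $d>(D-1)2^D$ variables. Then $F$ is uniformly virtually recurrent if and only if it has a zero in $\Q^d\setminus\{0\}$.
\end{thm}

\begin{Rem}
An example is $x_1^D+\cdots+x_{d-1}^D-x_d^D$ with $D\geq4$ even. Theorem B does not apply to this form for any $d$. Indeed, the unit ball of $\ell^D$ is strictly convex, so each chord meets its boundary transversally, and this would force $a=b=1$.
\end{Rem}

\begin{thm}\label{undec}
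There exist $d,D\in\N$ for which no algorithm decides whether a given $P\in\Z[x_1,\dots,x_d]$ of degree at most $D$ is uniformly virtually recurrent. The same is true for virtual recurrence.
\end{thm}

The positive part of Theorem \ref{forms} does not require homogeneity. Let $P\in\Z[x_1,\dots,x_d]$ have degree $D\geq2$ and leading form $F$. We say that $P$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $F$ is nonsingular and $d>(D-1)2^D$;
\item[(ii)] $P(0)=0$, and for every prime $p$ the origin is a non-isolated zero of $P$ in $\Z_p^d$.
\end{itemize}

\begin{thm}\label{optimal}
Let $P$ be admissible and $\VE>0$. There exists $k=k(\VE,P)$ such that, for every $E\subseteq\Z^d$, the set
\[\left\{P(v)\,:\,v\ne0,\ d^*(E\cap(E+v))>d^*(E)^2-\VE\right\}\]
contains all multiples of $k$ if $F$ is indefinite, and all but finitely many positive multiples of $k$ if $F$ is positive definite.
\end{thm}

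\begin{cor}\label{poly}
For each $D\geq2$ there is a $d_0$ with the following property. Every integer polynomial of degree $D$ in at least $d_0$ variables whose leading form is nonsingular is virtually recurrent. It is uniformly so if and only if its leading form is indefinite.
\end{cor}

The same number of variables suffices for longer patterns.

\begin{thm}\label{AP}
Let $P$ be admissible and $\delta>0$. There exists $k=k(\delta,P)$ such that, whenever $d^*(E)\geq\delta$, the set
\[\left\{P(v)\,:\,v\ne0,\ \{x,x+v,\dots,x+(D-1)v\}\subseteq E\text{ for some }x\right\}\]
contains all multiples of $k$ if $F$ is indefinite, and all but finitely many positive multiples of $k$ if $F$ is positive definite.
\end{thm}

For every admissible $P$ this fails with $D+1$ terms, see Section \ref{examples}. Progressions whose common difference lies on a level set were studied over finite fields by Cook and Magyar \cite{CM}, and in $\R^d$ by Cook, Magyar and Pramanik \cite{CMP}.

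\begin{Rem}
The polynomials constructed for Theorem \ref{undec} are not homogeneous. We do not classify singular forms or forms in few variables, and in particular Skinner's question about $x^3+y^3+z^3$ remains open.
\end{Rem}

Theorems \ref{optimal} and \ref{AP} will follow from a counting result for measure preserving actions. For each admissible $P$ we fix a nonzero point $y_0\in(-1,1)^d$, chosen with $F(y_0)=0$ when $F$ is indefinite, and set $\tau=F(y_0)$. A sequence $(m_n,X_n)\in k\Z\times\N$ is called a \emph{$k$-sequence} if
\[X_n\to\infty\qquad\text{and}\qquad m_n/X_n^D\to\tau.\]
Throughout, $|v|$ denotes the maximum norm, and
\[V_n=\{v\in\Z^d\,:\,|v|\leq X_n,\ P(v)=m_n\}.\]

\begin{thm}\label{ergodic}
Let $P$ be admissible.
\begin{itemize}
\item[(a)] For every $\VE>0$ there exist $k\in\N$ and $c>0$ such that
\[\liminf_{n\to\infty}X_n^{D-d}\left|\left\{v\in V_n\,:\,\mu(A\cap T^{-v}A)>\mu(A)^2-\VE\right\}\right|\geq c\]
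for every $k$-sequence, every probability preserving action $T$ of $\Z^d$ and every measurable set $A$.
\item[(b)] For every $\delta>0$ there exist $k\in\N$ and $c>0$ such that
\[\liminf_{n\to\infty}X_n^{D-d}\left|\left\{v\in V_n\,:\,\mu(A\cap T_1^{-v}A\cap\cdots\cap T_{D-1}^{-v}A)>c\right\}\right|\geq c\]
for every $k$-sequence, all commuting probability preserving actions $T_1,\dots,T_{D-1}$ of $\Z^d$ and every $A$ with $\mu(A)\geq\delta$.
\end{itemize}
\end{thm}

\subsection{An outline of the paper}
Section \ref{pre} introduces our counting function and states a Weyl sum estimate. In Section \ref{red} we derive Theorem \ref{ergodic} from a dichotomy, Proposition \ref{dichotomy}, which is proved in Section \ref{proofdich}. There the hypersurface is replaced by a smooth model at each of a rapidly growing sequence of moduli. Working with many scales, only one of which need be favorable, is an idea of Bourgain \cite{Bou}; Lyall and Magyar \cite{LM13} combined it with a sequence of moduli to obtain optimal return times. We link the different moduli by means of the IP Szemer\'edi theorem, which Bergelson, Leibman and Ziegler \cite{BLZ} used for a related purpose with the shifted primes. The Weyl sum estimate is proved in Section \ref{weylproof}.

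Section \ref{deduce} contains the proofs of Theorems \ref{forms}, \ref{optimal} and \ref{AP} and of Corollary \ref{poly}. In Section \ref{H10} we prove Theorem \ref{undec} by combining Theorem \ref{ergodic} with a version of Hilbert's tenth problem in which all unknowns are highly divisible. Section \ref{examples} gives the examples behind our necessity statements.

\section{Preliminaries}\label{pre}

In Sections \ref{pre}--\ref{weylproof} the admissible polynomial $P$ is fixed. So is a smooth function $w:\R^d\to[0,1]$, supported in $(-1,1)^d$ and equal to $1$ near $y_0$. Implied constants depend only on these data. We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$.

\subsection{Correlation functions}
By a \emph{correlation function} we mean a function on $\Z^d$ of the form
\begin{equation}\label{corr}
\vp(v)=\mu(A\cap T_1^{-v}A\cap\cdots\cap T_{D-1}^{-v}A),
\end{equation}
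where the $T_i$ are commuting measure preserving actions of $\Z^d$ on a probability space. The actions may be trivial, so $\mu(A\cap T^{-v}A)$ and the constant $1$ are included.

Given $v_1,\dots,v_r\in\Z^d$ and $\alpha\subseteq\{1,\dots,r\}$, put $v_\alpha=\sum_{j\in\alpha}v_j$. We need the finitary IP Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK85}.

\begin{lem}\label{IP}
For every $\delta>0$ there exist $r\in\N$ and $\gamma>0$ with the following property. If $\vp$ is given by \eqref{corr} with $\mu(A)\geq\delta$, and $v_1,\dots,v_r\in\Z^d$, then $\vp(v_\alpha)\geq\gamma$ for some nonempty $\alpha$.
\end{lem}

\begin{proof}
By the density Hales--Jewett theorem \cite{FK91}, there is an $r$ such that every subset of $\{0,\dots,D-1\}^r$ of density at least $\delta/2$ contains a combinatorial line. Let $T_0$ be the trivial action, and put $U_\omega=\prod_jT_{\omega_j}^{v_j}$ for each word $\omega$. For $x$ in a set of measure at least $\delta/2$, the set $\{\omega:U_\omega x\in A\}$ has density at least $\delta/2$ and so contains a line. There are at most $(D+1)^r$ lines, hence one of them occurs for a set of $x$ of measure at least $\gamma=\delta(D+1)^{-r}/2$. Take $\alpha$ to be its wildcard set.
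\end{proof}

\subsection{Counting solutions of $P(v)=m$}
For $Q,X\in\N$, $m\in\Z$ and a correlation function $\vp$, define
\begin{equation}\label{count}
\Lambda_{Q,m,X}(\vp)=X^{D-d}\sum_{\substack{v\in Q\Z^d\\ P(v)=m}}w(v/X)\vp(v)=X^D\int_\T S(\theta)e(-m\theta)\,d\theta,
\end{equation}
where
\[S(\theta)=X^{-d}\sum_{v\in Q\Z^d}w(v/X)\vp(v)e(\theta P(v)).\]

\subsection{A Weyl sum estimate}
Set
\[\hh(\theta)=\min_{q\in\N}\max\{q,\,X^D\|q\theta\|\}\qquad\text{and}\qquad\sigma=\frac{d}{(D-1)2^{D-1}}.\]
Admissibility gives $\sigma>2$. Summing over $q\leq t$, we see that
\begin{equation}\label{measure}
|\{\theta\in\T\,:\,\hh(\theta)\leq t\}|\leq2t^2X^{-D}.
\end{equation}
The next lemma says that Birch's estimate is unaffected by the factor $\vp$. Its proof is postponed to Section \ref{weylproof}.

\begin{lem}\label{weyl}
We have $|S(\theta)|\ll\hh(\theta)^{-\sigma}$, uniformly in $\theta$, $X$, $Q$ and $\vp$.
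\end{lem}

Take $\vp=1$, $Q=1$ and $\theta=a/q$ with $(a,q)=1$. Then $\hh(\theta)=q$ once $X^D\geq q^2$, and letting $X\to\infty$ gives
\begin{equation}\label{complete}
\Bigl|q^{-d}\sum_{v\bmod q}e(aP(v)/q)\Bigr|\ll q^{-\sigma}.
\end{equation}

\section{Reduction to a dichotomy proposition}\label{red}

\begin{propn}\label{dichotomy}
Let $r\in\N$ and $\eta>0$. There exist $k\in\N$ and $c>0$, depending only on $P$, $r$ and $\eta$, such that for every correlation function $\vp$, every $0\leq\lambda\leq1$ and every $k$-sequence, either
\begin{equation}\label{many}
\liminf_{n\to\infty}X_n^{D-d}\left|\{v\in V_n\,:\,\vp(v)>\lambda\}\right|\geq c
\end{equation}
or there are finitely supported random vectors $v_1,\dots,v_r\in\Z^d$ such that
\begin{equation}\label{few}
\E\,\vp(v_\alpha)\leq\lambda+3\eta\qquad\text{for all nonempty }\alpha\subseteq\{1,\dots,r\}.
\end{equation}
\end{propn}

The second alternative no longer involves $P$, so it can be excluded by linear recurrence.

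\subsection{Proof of Theorem \ref{ergodic}(a)}
We may assume that $\VE<1$. We may also assume that $\mu(A)^2\geq\VE$, since otherwise all of $V_n$ is counted, just as when $A$ is the whole space. Apply Proposition \ref{dichotomy} with
\[\vp(v)=\mu(A\cap T^{-v}A),\qquad\lambda=\mu(A)^2-\VE,\qquad r=\lceil2/\VE\rceil,\qquad\eta=\VE/8.\]
Suppose that \eqref{few} holds, and let $A_i=T^{-(v_1+\cdots+v_i)}A$ for $0\leq i\leq r$. The Cauchy--Schwarz inequality, applied to $\sum_i1_{A_i}$, gives
\[(r+1)^2\mu(A)^2\leq\E\sum_{i,j}\mu(A_i\cap A_j)\leq(r+1)+r(r+1)(\lambda+3\eta).\]
Hence $\VE\leq3\eta+1/r\leq7\VE/8$, a contradiction. Thus \eqref{many} holds.\qed

\subsection{Proof of Theorem \ref{ergodic}(b)}
Take $r$ and $\gamma$ from Lemma \ref{IP}, and apply Proposition \ref{dichotomy} with $\lambda=\eta=2^{-r}\gamma/5$. If \eqref{few} held, we would have
\[\gamma\leq\E\sum_{\alpha\ne\emptyset}\vp(v_\alpha)\leq2^r\cdot4\eta<\gamma.\]
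So \eqref{many} holds, and it remains to replace $c$ by $\min\{c,\eta\}$.\qed

\section{Proof of Proposition \ref{dichotomy}}\label{proofdich}

\subsection{A smooth model for the hypersurface}
Let $Q,R\in\N$ and $N=Q\cdot R!$. Let
\[K_R(t)=\int_{-R}^R\Bigl(1-\frac{|\beta|}{R}\Bigr)e(\beta t)\,d\beta=R\Bigl(\frac{\sin\pi Rt}{\pi Rt}\Bigr)^2\]
be the Fej\'er kernel. Put $\rho(v)=N$ if $v\in Q\Z^d$ and $N\mid P(v)$, and $\rho(v)=0$ otherwise. For $m\in N\Z$ and $X\in\N$, our model is the nonnegative function
\begin{equation}\label{model}
\nu(v)=X^{-d}\,w(v/X)\,K_R\Bigl(\frac{P(v)-m}{X^D}\Bigr)\rho(v).
\end{equation}

\begin{lem}[Main term]\label{main}
For each $Q$ there is a $b(Q)>0$, independent of $R$, such that the functions $\nu_n$ associated with any $N$-sequence satisfy
\[\lim_{n\to\infty}\|\nu_n\|_1\geq b(Q).\]
Moreover, $\|\nu_n(\cdot+u)-\nu_n\|_1\to0$ for every $u\in N\Z^d$.
\end{lem}

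\begin{lem}[Error term]\label{error}
There exist $C_1,\kappa>0$, independent of $Q$ and $R$, such that
\[\Bigl|\Lambda_{Q,m,X}(\vp)-\sum_v\nu(v)\vp(v)\Bigr|\leq C_1R^{-\kappa}\]
for every correlation function $\vp$, whenever $m\in N\Z$ and $X^D\geq2NR$.
\end{lem}

\subsection{Proof of Proposition \ref{dichotomy}}
Set $Q_1=1$. Given $Q_j$, put $\eta_j=\eta\,b(Q_j)/4$, choose $R_j\in\N$ with $C_1R_j^{-\kappa}\leq\eta_j$, and let $Q_{j+1}=Q_j\cdot R_j!$. We take
\[k=Q_{r+1}\qquad\text{and}\qquad c=\min_{1\leq j\leq r}\eta_j.\]

Suppose that \eqref{many} fails. After passing to a subsequence, fewer than $cX_n^{d-D}$ points of $V_n$ satisfy $\vp(v)>\lambda$, and therefore
\[\Lambda_{Q_j,m_n,X_n}(\vp)\leq\lambda\,\Lambda_{Q_j,m_n,X_n}(1)+\eta_j\qquad(1\leq j\leq r).\]
Let $\nu_{j,n}$ be the function \eqref{model} with parameters $Q_j,R_j,m_n,X_n$. Here $N=Q_{j+1}$, which divides $m_n$. For large $n$, Lemma \ref{error} applied to $\vp$ and to $1$ yields
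\[\sum_v\nu_{j,n}(v)\vp(v)\leq\lambda\|\nu_{j,n}\|_1+3\eta_j,\]
while $\|\nu_{j,n}\|_1\geq b(Q_j)/2$ by Lemma \ref{main}. The probability measures $\pi_{j,n}=\nu_{j,n}/\|\nu_{j,n}\|_1$ thus satisfy
\begin{equation}\label{small}
\sum_v\pi_{j,n}(v)\vp(v)\leq\lambda+2\eta
\end{equation}
for all large $n$. Each $\pi_{j,n}$ is supported on a finite subset of $Q_j\Z^d$.

We now choose independent random vectors in the order $v_r,v_{r-1},\dots,v_1$. Suppose that $v_{j+1},\dots,v_r$ have been chosen. Their subset sums, including the empty sum, take values in a finite set $U\subseteq Q_{j+1}\Z^d$. By Lemma \ref{main} we can fix $n$ so large that \eqref{small} holds and
\[\|\pi_{j,n}(\cdot-u)-\pi_{j,n}\|_1\leq\eta\qquad\text{for all }u\in U.\]
Let $v_j$ have law $\pi_{j,n}$. If $\min\alpha=j$, then $v_\alpha-v_j$ lies in $U$ and is independent of $v_j$. Conditioning on it gives $\E\,\vp(v_\alpha)\leq\lambda+3\eta$, which is \eqref{few}.\qed

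\subsection{Proof of Lemma \ref{main}}
We have $\nu_n(v)=X_n^{-d}W_n(v/X_n)\rho(v)$, where the $W_n$ are supported in $(-1,1)^d$ and converge uniformly to
\[W(y)=w(y)K_R(F(y)-\tau).\]
Since $\rho$ has period $N$, the second assertion follows. We also obtain $\|\nu_n\|_1\to\mathfrak S\int W$, where $\mathfrak S$ is the mean value of $\rho$.

As $\nabla F(y_0)\ne0$, the set where $w(y)=1$ and $|F(y)-\tau|\leq1/(2R)$ has measure $\gg1/R$. On this set $W\geq4R/\pi^2$, so $\int W\gg1$.

By the Chinese remainder theorem $\mathfrak S=\prod_{p\mid N}\mathfrak S_p$, where
\[\mathfrak S_p=p^{\ell(1-d)}\left|\{v\bmod p^\ell\,:\,v\equiv0\bmod p^a,\ P(v)\equiv0\bmod p^\ell\}\right|\]
and $p^a$, $p^\ell$ are the exact powers of $p$ dividing $Q$ and $N$. If $p\nmid Q$, then orthogonality and \eqref{complete} give
\[|\mathfrak S_p-1|\ll\sum_{j\geq1}p^{j(1-\sigma)}\ll p^{1-\sigma}.\]
Since $\sigma>2$, there is a $p_0=p_0(P)$ such that the factors with $p>p_0$ and $p\nmid Q$ have product at least $1/2$. It remains to bound each of the other factors from below, independently of $\ell$.

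The leading forms of the $\partial_iP$ have no common nontrivial zero, so the variety $\nabla P=0$ has no points at infinity and is finite. By (ii), $P$ therefore has a zero $z\in p^a\Z_p^d$ with $\nabla P(z)\ne0$. Say $\partial_1P(z)$ has valuation $t<\infty$, and put $s=a+2t+1$. Whenever $v_i\equiv z_i\bmod p^s$ for $2\leq i\leq d$, Hensel's lemma provides $v_1\equiv z_1\bmod p^{s-t}$ with $P(v)=0$. These zeros lie in $p^a\Z_p^d$ and occupy at least $p^{(\ell-s)(d-1)}$ classes modulo $p^\ell$. Hence $\mathfrak S_p\geq p^{-s(d-1)}$.\qed

\subsection{Proof of Lemma \ref{error}}
Consider the function on $\T$ given by
\[\psi(\theta)=\sum_{a\in\Z}\max\Bigl\{0,\,1-\frac{X^D}{R}\Bigl|\theta-\frac aN\Bigr|\Bigr\}.\]
Since $X^D\geq2NR$, at most one term is nonzero at any point, so $0\leq\psi\leq1$. For $t\in\Z$,
\[X^D\int_\T\psi(\theta)e(t\theta)\,d\theta=N\,1_{N\Z}(t)\,K_R(t/X^D).\]
In view of \eqref{count}, the difference to be estimated equals
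\[X^D\int_\T S(\theta)e(-m\theta)(1-\psi(\theta))\,d\theta.\]
If $\hh(\theta)\leq R$, then $\theta$ is within $\hh(\theta)X^{-D}$ of a rational whose denominator is at most $R$ and hence divides $N$. It follows that for all $\theta$,
\[1-\psi(\theta)\leq\min\{1,\hh(\theta)/R\}\leq(\hh(\theta)/R)^\kappa,\qquad\text{where }\kappa=\min\{1,(\sigma-2)/2\}.\]
By Lemma \ref{weyl} and \eqref{measure}, the difference is
\[\ll R^{-\kappa}X^D\int_\T\hh(\theta)^{\kappa-\sigma}\,d\theta\ll R^{-\kappa}\sum_{j\geq0}2^{j(2+\kappa-\sigma)}\ll R^{-\kappa},\]
as required.\qed

\section{Proof of Lemma \ref{weyl}}\label{weylproof}

Birch's method \cite{Birch} differences the phase $D-1$ times. Each of these steps can also remove one of the $D-1$ actions, in the manner of Frantzikinakis, Host and Kra \cite{FHK}. We include the details because Lemma \ref{error} cannot tolerate a loss of $\log X$.

\subsection{Differencing}
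The function $1_{Q\Z^d}$ is an average of characters. It therefore suffices to estimate
\[S=X^{-d}\sum_va(v)\vp(v),\qquad\text{where }a(v)=w(v/X)e(\theta P(v)+\xi\cdot v),\]
uniformly in $\xi\in\T^d$. For $g:\Z^d\to\C$ supported in $[-X,X]^d$, let
\[M_s(g)=\sup\Bigl\|X^{-d}\sum_vg(v)\prod_{i=1}^sf_i\circ T_i^v\Bigr\|_{L^2(\mu)}.\]
The supremum is over all $s$-tuples of commuting probability preserving actions and all $f_i$ with $|f_i|\leq1$. In particular $M_0(g)=X^{-d}|\sum_vg(v)|$ and $|S|\leq M_{D-1}(a)$.

Write $\Delta_hg(v)=g(v+h)\overline{g(v)}$ and $f_{i,h}=(f_i\circ T_i^h)\overline{f_i}$. Expanding the square of the norm, and composing the term indexed by $v$ with $T_s^{-v}$, we obtain
\[X^{-2d}\sum_{|h|\leq2X}\int f_{s,h}\sum_v\Delta_hg(v)\prod_{i=1}^{s-1}f_{i,h}\circ(T_i^vT_s^{-v})\,d\mu.\]
Thus $M_s(g)^2\leq X^{-d}\sum_{|h|\leq2X}M_{s-1}(\Delta_hg)$. Iterating with H\"older's inequality gives
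\[|S|^{2^{D-1}}\ll X^{-(D-1)d}\sum_{|h_1|,\dots,|h_{D-1}|\leq2X}M_0(\Delta_{h_1}\cdots\Delta_{h_{D-1}}a).\]

For $\mathbf h=(h_1,\dots,h_{D-1})$ define the integer multilinear forms
\[\Gamma_i(\mathbf h)=\partial_i\,(h_1\cdot\nabla)\cdots(h_{D-1}\cdot\nabla)F\qquad(1\leq i\leq d).\]
Up to a unimodular constant, $\Delta_{h_1}\cdots\Delta_{h_{D-1}}a(v)$ equals $w_{\mathbf h}(v/X)e(\theta\,\Gamma(\mathbf h)\cdot v)$, where $w_{\mathbf h}$ is a product of $2^{D-1}$ translates of $w$. By Poisson summation,
\[M_0(\Delta_{h_1}\cdots\Delta_{h_{D-1}}a)\ll\prod_{i=1}^d\bigl(1+X\|\theta\,\Gamma_i(\mathbf h)\|\bigr)^{-2}.\]

Put $Y=5X$ and divide $\T^d$ into half-open cubes of side $1/Y$. Fix $h_1,\dots,h_{D-2}$. If two values of $h_{D-1}$ place $\theta\,\Gamma(\mathbf h)$ in the same cube, then their difference has norm less than $Y$ and satisfies $\|\theta\,\Gamma_i\|<1/Y$ for all $i$. Summing over the cubes, we conclude that
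\begin{equation}\label{N0}
|S|^{2^{D-1}}\ll X^{-(D-1)d}N_0,
\end{equation}
where $N_0$ counts the $\mathbf h$ with all $|h_j|<Y$ and all $\|\theta\,\Gamma_i(\mathbf h)\|<1/Y$.

\subsection{Counting}
We use Davenport's shrinking lemma \cite[Lemma 12.6]{Dav}. Let $L_1,\dots,L_d$ be real linear forms in $d$ variables with a symmetric coefficient matrix, let $B>1$, and let $N(Z)$ count the $h\in\Z^d$ with $|h|<BZ$ and all $\|L_i(h)\|<Z/B$. Then
\[N(Z_2)\ll_d(Z_2/Z_1)^dN(Z_1)\qquad\text{for }0<Z_1\leq Z_2\leq1.\]

Let $1\leq H\leq X$ and $Z=H/Y$. Let $N_j$ count the $\mathbf h$ with
\[|h_1|,\dots,|h_j|<H,\qquad|h_{j+1}|,\dots,|h_{D-1}|<Y,\qquad\|\theta\,\Gamma_i(\mathbf h)\|<Z^j/Y\quad(1\leq i\leq d).\]
Apply the lemma in the variable $h_{j+1}$, with $B=YZ^{-j/2}$, $Z_2=Z^{j/2}$ and $Z_1=Z^{1+j/2}$. This gives $N_j\ll Z^{-d}N_{j+1}$, so \eqref{N0} becomes
\begin{equation}\label{ND}
|S|^{2^{D-1}}\ll H^{-(D-1)d}N_{D-1}.
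\end{equation}

Choose $C_0\geq1$ with $|\Gamma_i(\mathbf h)|\leq C_0\prod_j|h_j|$. We may assume $\hh(\theta)\geq2C_0$, as $S=O(1)$. Define $H$ by $2C_0H^{D-1}=\hh(\theta)$. Dirichlet's theorem gives $\hh(\theta)\leq X^{D/2}\leq X^{D-1}$, so indeed $1\leq H\leq X$. If some $\mathbf h$ counted by $N_{D-1}$ had $q=|\Gamma_i(\mathbf h)|\ne0$, then both $q$ and $X^D\|q\theta\|$ would be at most $\hh(\theta)/2$, which is impossible. All such $\mathbf h$ therefore lie on the cone $\Gamma=0$.

Since $F$ is nonsingular, this cone meets the $d$-dimensional subspace $h_1=\cdots=h_{D-1}$ of $\C^{(D-1)d}$ only at the origin. Its dimension is thus at most $(D-2)d$, and so $N_{D-1}\ll H^{(D-2)d}$. By \eqref{ND},
\[|S|\ll H^{-d/2^{D-1}}\ll\hh(\theta)^{-\sigma},\]
which completes the proof.\qed

\section{The proofs of Theorems \ref{forms}, \ref{optimal} and \ref{AP}}\label{deduce}

By Furstenberg's correspondence principle (see \cite{BFM}), for each $E\subseteq\Z^d$ there are a probability preserving action $T$ of $\Z^d$ and a set $A$ with $\mu(A)=d^*(E)$ such that
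\begin{equation}\label{furst}
d^*\Bigl(\bigcap_{u\in U}(E-u)\Bigr)\geq\mu\Bigl(\bigcap_{u\in U}T^{-u}A\Bigr)
\end{equation}
for all finite nonempty $U\subseteq\Z^d$.

\subsection{Deduction of Theorems \ref{optimal} and \ref{AP} from Theorem \ref{ergodic}}
We use part (a) for Theorem \ref{optimal}, and part (b) with $T_i^v=T^{iv}$ for Theorem \ref{AP}. Since $d>D$, the number of vectors they supply tends to infinity. By \eqref{furst}, it follows that along any $k$-sequence, $m_n$ belongs to the set in question for all large $n$.

If $F$ is indefinite, then $\tau=0$, and for each $m\in k\Z$ we may take $m_n=m$ and $X_n=n$. If $F$ is positive definite, then $\tau>0$, and we take $m_n=kn$ and $X_n=\lceil(kn/\tau)^{1/D}\rceil$.\qed

\subsection{Proof of Theorem \ref{forms}}
Suppose that $F$ has a nontrivial rational zero. Its multiples verify (ii), so $F$ is admissible. The gradient does not vanish there, so $F$ is indefinite. Theorem \ref{optimal} with $\VE=\delta^2$ now gives
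\[F(k\Z^d)\subseteq k\Z\subseteq F(E-E)\]
whenever $d^*(E)\geq\delta$.

Conversely, suppose that $F$ is uniformly virtually recurrent. By Proposition \ref{local} below, it has nontrivial zeros over $\R$ and over every $\Q_p$. Birch's theorem \cite{Birch} states that a nonsingular form with these local zeros and $d>(D-1)2^D$ has a nontrivial rational zero.\qed

\subsection{Proof of Corollary \ref{poly}}
We may assume that $P(0)=0$ and, replacing $P$ by $-P$ if necessary, that $F$ is not negative definite. By Wooley's quantitative form of Brauer's theorem \cite{W}, any $r$ forms of degree $j$ over $\Q_p$ in more than $(rj^2)^{2^{j-1}}$ variables have a common nontrivial zero. Apply this to powers of the homogeneous parts of $P$, chosen to have degree $D!$. If $d$ is large in terms of $D$, it shows that for every $p$ the polynomial $P$ vanishes on a $p$-adic line through the origin. Hence $P$ is admissible.

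If $F$ is indefinite, we conclude as in the proof of Theorem \ref{forms}. If $F$ is positive definite and $d^*(E)>0$, then by Theorem \ref{optimal} the set $P(E-E)$ contains $0$ and all large multiples of some $k$. It therefore contains $P(k'\Z^d)$ for any sufficiently large multiple $k'$ of $k$. Uniformity fails in this case by Proposition \ref{local}.\qed

\section{Proof of Theorem \ref{undec}}\label{H10}

In this section letters are used independently of their earlier meanings.

\subsection{Diophantine equations with divisible solutions}

\begin{lem}\label{divisible}
From an integer polynomial $g(z_1,\dots,z_\ell)$ one can compute an integer polynomial $G$ such that
\begin{itemize}
\item[(a)] if $G$ has a zero in positive integers, then so does $g$;
\item[(b)] if $g$ has a zero in positive integers, then for every $K\in\N$ there is a zero of $G$ whose coordinates are positive multiples of $K$.
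\end{itemize}
The degree and number of variables of $G$ are bounded in terms of those of $g$.
\end{lem}

\begin{proof}
For $a\geq2$ write
\[\bigl(a+\sqrt{a^2-1}\bigr)^n=x_n(a)+y_n(a)\sqrt{a^2-1}.\]
Then $x_n$ and $y_n$ are integer polynomials in $a$, with $x_n(1)=1$ and $y_n(1)=n$. Davis \cite[Theorem 3.1]{Davis} shows that, for positive integers $a\geq2$, $n$ and $x$, we have $x=x_n(a)$ if and only if the following system has a solution in positive integers:
\begin{equation}\label{davis}
\begin{gathered}
x^2-(a^2-1)y^2=u^2-(a^2-1)v^2=s^2-(b^2-1)t^2=1,\qquad v=ry^2,\\
b=1+4py=a+qu,\qquad s=x+cu,\qquad t=n+4(e-1)y,\qquad y=n+f-1.
\end{gathered}
\end{equation}
We also need the fact that, for $n\geq1$,
\begin{equation}\label{pell}
x_n(a)\mid y_j(a)\quad\Longleftrightarrow\quad2n\mid j.
\end{equation}
To see this, note that $\omega=a+\sqrt{a^2-1}$ satisfies $\omega^{2n}=2x_n\omega^n-1$. Hence $y_{j+2n}\equiv-y_j\pmod{x_n}$, while $0<|y_j|<x_n$ for $0<|j|\leq n$.

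Take $\ell+1$ copies of \eqref{davis}, which share the variable $a$ and have indices $n_0,\dots,n_\ell$. Denote their variables $x,y$ by $x^{(i)},y^{(i)}$. Adjoin new variables $h_i$ and the polynomial equations
\[y^{(i)}=h_ix^{(0)}\quad(1\leq i\leq\ell),\qquad(2n_0)^{\deg g}\,g\Bigl(\frac{n_1}{2n_0},\dots,\frac{n_\ell}{2n_0}\Bigr)=0.\]
Combine all these equations into one by summing squares, and use $a-1$, $b-1$, $x-1$, $u-1$, $s-1$, $e-1$, $f-1$ as unknowns in place of $a,b,x,u,s,e,f$. Call the resulting polynomial $G$. A positive zero of $G$ has $x^{(0)}=x_{n_0}(a)$ and $y^{(i)}=y_{n_i}(a)$. Hence $2n_0\mid n_i$ by \eqref{pell}, which proves (a).

For (b), let $z$ be a positive zero of $g$ and assume, as we may, that $K\geq2$. Put $a=1+K$, $n_0=K$ and $n_i=2Kz_i$. For each $n\in\{n_0,\dots,n_\ell\}$ we solve \eqref{davis} in four steps.
\begin{itemize}
\item Take $x=x_n(a)$ and $y=y_n(a)$. Reducing modulo $a-1$, we see that $x-1$, $y$ and $f-1=y-n$ are multiples of $K$. They are positive because $n\geq2$.
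\item Since $\omega$ is a unit, some positive power $u+v\sqrt{a^2-1}$ of it has $(u,v)\equiv(1,0)\pmod{4Ky^2}$. Then $u-1$, $v$ and $r=v/y^2$ are positive multiples of $K$.
\item As $u$ is coprime to $4Ky$, there is a $b>a$ with $b\equiv1\pmod{4Ky}$ and $b\equiv a\pmod u$. Then $b-1$, $p=(b-1)/(4y)$ and $q=(b-a)/u$ are positive multiples of $K$.
\item Take $s=x_n(b)$ and $t=y_n(b)$. We have $s\equiv x\pmod u$, $s\equiv1\pmod K$ and $t\equiv n\pmod{4Ky}$, with $s>x$ and $t>n$. So $s-1$, $t$, $c=(s-x)/u$ and $e-1=(t-n)/(4y)$ are positive multiples of $K$.
\end{itemize}
Finally, $h_i=y^{(i)}/x^{(0)}$ is a positive integer by \eqref{pell}. It is divisible by $K$ because $x^{(0)}\equiv1\pmod K$.
\end{proof}

\subsection{The construction}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Davis}, no algorithm decides whether a polynomial $g$ has a zero in positive integers, even when its degree and number of variables are bounded by suitable absolute constants. From $g$ we will compute a polynomial $P$, again with bounded degree and number of variables. It will be uniformly virtually recurrent if $g$ has such a zero, and not even virtually recurrent otherwise. This implies Theorem \ref{undec}.

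Let $G$ be given by Lemma \ref{divisible}, in $J$ variables say. Let $W,V_0,V_1,\dots,V_J$ each be the sum of the squares of four new variables, and denote all these variables by $y=(y_1,\dots,y_M)$. With one further variable $x$, put
\[\Phi=W\,G(W+V_1,\dots,W+V_J)^2+V_0,\qquad H(x,y)=(x^2+W)(1-\Phi)-\Phi.\]
The form $B(t)=t_1^2+t_2^2+t_3^2+t_4^2-t_5^2$ is admissible and indefinite. We define
\[P(x,v_1,\dots,v_M)=H\bigl(x,B(v_1),\dots,B(v_M)\bigr),\qquad v_i\in\Z^5,\]
and note that $P(x,0,\dots,0)=x^2$.

\emph{Suppose that $g$ has no positive zero.} At integer points $\Phi\geq0$, and $H<0$ whenever $\Phi\geq1$. If $\Phi=0$, then $W=0$ by Lemma \ref{divisible}(a). So at every integer point where $P$ is positive, it equals $x^2$. Let
\[E=\{x\in\Z\,:\,\|x\sqrt2\|<1/8\}\times\Z^{5M},\]
a set of positive density. For any $k$ there is an $x\in k\Z$ with $\|x\sqrt2\|>1/4$. Then $x^2$ lies in $P(k\Z^{5M+1})$ but not in $P(E-E)$, so $P$ is not virtually recurrent.

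\emph{Suppose that $g$ has a positive zero.} We claim that for every $k\in\N$,
\begin{equation}\label{values}
k^2\Z\subseteq\{H(0,y)\,:\,y\in k\Z^M\}.
\end{equation}
By Lagrange's theorem, as $y$ ranges over $k\Z^M$ the sums $W,V_0,\dots,V_J$ independently take all nonnegative values in $k^2\Z$. Let $m\in k^2\Z$. If $m\leq0$, take $W=0$ and $V_0=-m$. If $m>0$, Lemma \ref{divisible}(b) provides a zero $(t_1,\dots,t_J)$ of $G$ in positive multiples of $m$; take $W=m$, $V_0=0$ and $V_j=t_j-m$. In both cases $H(0,y)=m$, which proves \eqref{values}.

Now let $\delta_0=\delta>0$ and $\delta_i=\delta_{i-1}^2/2$. Let $k$ be the product of the moduli that Theorem \ref{ergodic}(a) gives for the form $B$ and $\VE=\delta_1,\dots,\delta_M$. Let $E\subseteq\Z^{5M+1}$ satisfy $d^*(E)\geq\delta$, take $T$ and $A_0=A$ as in \eqref{furst}, and let $y\in k\Z^M$. Applying Theorem \ref{ergodic}(a) to the action of each block $\Z^5$ in turn, we find $v_i$ in the $i$th block with $B(v_i)=y_i$ such that
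\[A_i=A_{i-1}\cap T^{-v_i}A_{i-1}\]
has measure at least $\delta_i$. Put $v=(0,v_1,\dots,v_M)$. Then $A_M\subseteq A\cap T^{-v}A$, so $v\in E-E$, and $P(v)=H(0,y)$. By \eqref{values},
\[P(k^2\Z^{5M+1})\subseteq k^2\Z\subseteq P(E-E).\]
Since $k$ depends only on $\delta$ and $M$, the polynomial $P$ is uniformly virtually recurrent.\qed

\section{The local conditions and the restriction to $D$ terms are necessary}\label{examples}

\begin{propn}\label{local}
A polynomial whose leading form is definite is not uniformly virtually recurrent. Neither is a form that has no nontrivial zero over $\Q_p$ for some prime $p$.
\end{propn}

\begin{proof}
In the first case we may assume that the leading form is positive definite, so that $P(v)$ is comparable to $|v|^D$ for large $v$. There is then an $L\in\N$ such that, for each large $m$, all solutions of $P(v)=m$ satisfy $M\leq|v|\leq LM$ for some $M=M(m)\in\N$. The set
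\[E=\{0,\dots,M-1\}^d+(L+1)M\,\Z^d\]
has density $(L+1)^{-d}$ and no difference of this size. Every $P(k\Z^d)$ contains arbitrarily large $m$, so no $k$ serves for this density.

In the second case, compactness gives a $b\in\N$ such that $F$ has $p$-adic valuation at most $b$ on $\Z_p^d\setminus p\Z_p^d$. For each $m\ne0$ there is therefore a $t\geq0$ such that all integer solutions of $F(v)=m$ lie in $p^t\Z^d\setminus p^{t+b+1}\Z^d$. The set
\[E=\{0,\dots,p^t-1\}^d+p^{t+b+1}\Z^d\]
has density $p^{-(b+1)d}$ and no such difference. Given $k$, take $m=F(k,0,\dots,0)$.
\end{proof}

Our last example adapts one of Bourgain \cite{Bou}.

\begin{propn}
Let $P$ have degree $D$ and $P(0)=0$. There is a set $E$ with $d^*(E)>0$ such that, for every $k$, infinitely many positive multiples of $k$ are not of the form $P(v)$ with $v$ the common difference of a $(D+1)$-term progression in $E$.
\end{propn}

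\begin{proof}
Let $P_1,\dots,P_D$ be the homogeneous parts of $P$, and divide $\T$ into arcs of length $2^{-D}/(4D)$. Partition $\Z^d$ according to the arcs that contain $\sqrt2\,(D!/j!)P_j(x)$ for $1\leq j\leq D$, and let $E$ be a class with $d^*(E)>0$. Suppose that $x+iv\in E$ for $0\leq i\leq D$. The coefficients in
\[j!\,P_j(v)=\sum_{i=0}^j(-1)^{j-i}\binom jiP_j(x+iv)\]
sum to zero, so $\|\sqrt2\,D!\,P_j(v)\|\leq1/(4D)$ for each $j$. Hence $\|\sqrt2\,D!\,P(v)\|\leq1/4$. On the other hand, infinitely many positive multiples $m$ of $k$ satisfy $\|\sqrt2\,D!\,m\|>1/4$.
\end{proof}

\end{document}
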